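# Equations of hyperelliptic Shimura curves from resultants of CM-divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Yang found equations for all hyperelliptic Shimura curves $X_0^D(N)$, $D>1$, by constructing Borcherds forms through integer programming and evaluating them with Schofer's formula. We prove their theorem without modular forms. In a suitable coordinate on the full Atkin–Lehner quotient, the resultant of two CM-divisors is a short product of Gross–Zagier type times a factor read from a finite tree. The equations then follow by interpolation. The data for all 43 curves are printed and can be checked by hand.

## 1. Introduction

Let $B$ be an indefinite quaternion algebra over $\mathbb Q$ of discriminant $D>1$, and let $\mathcal O\subset B$ be an Eichler order of level $N$. Write $X=X_0^D(N)$ for the associated Shimura curve over $\mathbb Q$ and $W$ for its group of Atkin–Lehner involutions $w_m$. Since $X$ has no cusps, its equations cannot be obtained from $q$-expansions.

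The first equations are due to Ihara, Kurihara [Ku1] and Jordan, and Kurihara later conjectured many more [Ku2]. González and Rotger [GR] treated genus one and two, and Elkies [El] located CM-points on several curves. Molina [Mo] gave an algorithm for hyperelliptic curves, which becomes impractical as the genus grows. Guo and Yang [GY] then determined all the hyperelliptic curves. They solve integer programs to span spaces of weight $1/2$ forms by eta-products, lift these to Borcherds forms, and apply Schofer's formula and Shimura reciprocity. Assaf and Hashimoto [AH] have recently implemented that method for further quotients.

This paper gives a more elementary proof of their theorem. For squarefree $DN$, call $d$ a *branch discriminant* if CM-points of discriminant $-d$ exist on $X$ and are fixed by some $w_m\ne1$. In that case put $m_d=m$.

**Theorem 1.** *Let $X_0^D(N)$, $D>1$, be hyperelliptic. If $(D,N)\neq(15,4)$, then $(D,N)$ is one of the 42 pairs in Appendix A. With the polynomials $H_d$ listed there, the curve is given over $\mathbb Q$ by*
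$$y_p^2=-\prod_{d\ \mathrm{branch},\ p\mid m_d}H_d(u)\qquad(p\mid DN\text{ prime}),$$
*and $w_m$ fixes $u$ and changes the sign of exactly those $y_p$ with $p\mid m$. The curve $X_0^{15}(4)$ is given by*
$$z^2=-3x^2-1,\qquad y^2=-(4x^2-x+1)(4x^2+x+1)(5x^2+3).$$
*Consequently the table in* [GY, Appendix A] *is a complete list of equations of these curves.*

References to [GY] are to the arXiv version of October 2015. There, $3t$ should be read as $3s$ in the entry for $D=93$.

Interpolating branch polynomials on $X/W$ from their values at CM-points is the strategy of [GY]. We change the way the values, signs and twists are found. Values come from one finite formula (Proposition 4). Signs come from complex conjugation and congruences. Twists are determined up to sign because the integral model has reduced fibres. A finite calculation remains for each curve, and its inputs and results are in the appendices. The entries of Appendix A were found by rewriting the tables of [GY], but the proof does not assume those tables.

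The closest earlier method is Molina's. He uses the same integral model and the same deformation theory to compute discriminants and leading coefficients, and then computes in the splitting fields. Congruences between CM-points are also used in [El]. The first sum in Proposition 4 is a variant of the intersection formulas of Gross–Zagier [GZ], Keating–Roberts [KR] and Kudla–Rapoport–Yang [KRY]. We claim no novelty for it, and prove it by their method in the form needed here. Related factorizations of cross-ratios were conjectured by Giampietro and Darmon and proved by Daas [Da]; see also [CN].

Section 2 constructs the coordinate $u$ and deals with twists and signs. Section 3 computes the resultants. Section 4 proves Theorem 1.

## 2. CM-divisors and integral models

In Sections 2 and 3, $N$ is $1$ or a prime, $M=DN$, and $Y=X/W$ has genus $0$. We write $(a,b)$ for the rational quaternion algebra with parameters $a,b$.

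### 2.1. Basic theory

Let $K_d=\mathbb Q(\sqrt{-d})$. Let $P_d$ be the sum of the CM-points of discriminant $-d$ on $Y$. It is defined over $\mathbb Q$. The following facts come from Eichler's theory of optimal embeddings [Og, §§1–2].

- $P_d\neq0$ exactly when no $p\mid D$ splits in $K_d$ or divides the conductor, and no $p\mid N$ prime to the conductor is inert.
- The fixed points of $w_m$ are the CM-points with $d=4m$, together with $d=m$ if $m\equiv3\pmod 4$, and $d=4$ if $m=2$.
- A nonzero $P_d$ has degree $h(-d)/2^r$, where $r$ counts the primes of $M$ that ramify in $K_d$ and are prime to the conductor. Its points have elliptic order $e_d$ equal to half the number of units of the quadratic order. Both numbers are to be doubled when $d$ is a branch discriminant.

We put
$$Z_d=\sum_{f}P_{d/f^2}/e_{d/f^2},$$
where $f$ runs over the divisors of the conductor of $-d$.

For a prime $\ell$, let $\breve{\mathbb Z}$ be the Witt ring of $\overline{\mathbb F}_\ell$. Let $B'$ be the definite algebra whose invariants differ from those of $B$ exactly at $\ell$ and $\infty$, and put $G=B'^\times/\mathbb Q^\times$. Let $\mathcal E$ be the set of $\mathbb Z[1/\ell]$-orders of $B'$ locally isomorphic to $\mathcal O[1/\ell]$.

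**Theorem A** ([BC, III], [Bu], [KM, 13.4.7], [RZ, 6.30]). *The coarse moduli scheme $\mathcal X/\mathbb Z$ of $X$ is semistable, and $W$ acts on it. The completion of $(\mathcal X/W)\otimes\breve{\mathbb Z}$ along its supersingular locus is $G\backslash(\mathcal M\times\mathcal E)$, compatibly with endomorphisms, where $\mathcal M$ is as follows.*

1. *If $\ell\nmid M$, the fibre of $\mathcal X$ is smooth. The space $\mathcal M$ consists of two copies of the deformation space $\operatorname{Spf}\breve{\mathbb Z}[[t]]$ of a one-dimensional formal group of height $2$.*
2. *If $\ell=N$, the fibre has two components, exchanged by $w_N$. The space $\mathcal M$ is the deformation space of an $\ell$-isogeny of such groups. It is regular, and modulo $\ell$ it is given by $(t-t'^\ell)(t'-t^\ell)=0$, where $t,t'$ are the parameters of the source and target.*
3. *If $\ell\mid D$, the whole fibre is supersingular and $\mathcal M$ is Drinfeld's formal upper half-plane. Frobenius permutes the components of the fibre of $\mathcal X$ as $w_\ell$ does.*

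**Theorem B** (Gross [Gr]; see also [KRY, §7.7]). *Let $\Lambda$ be the endomorphism ring of the formal group in* (1), *and let $\omega\in\Lambda\setminus\mathbb Z_\ell$. The locus in $\operatorname{Spf}\breve{\mathbb Z}[[t]]$ to which $\omega$ lifts is a reduced divisor, flat over $\breve{\mathbb Z}$. Suppose that $\mathfrak o=\mathbb Z_\ell[\omega]$ is a maximal order, with uniformizer $\pi$. Then the ring of this divisor is the completed maximal unramified extension of $\mathfrak o$, and the endomorphisms that lift modulo $\pi^i$ form the order $\mathfrak o+\pi^{i-1}\Lambda$.*

### 2.2. An integral Hauptmodul

The quotient $\mathcal Y=\mathcal X/W$ is semistable [Li, 10.3.48] of genus $0$, so its geometric fibres are trees of lines. By Theorem A, all components are defined over the prime field, and only the fibres at $p\mid D$ can be reducible.

For $p\mid D$, choose a root of the dual tree $T_p$ and contract the other components. The result is a smooth curve of genus $0$ over $\mathbb Z$, hence is $\mathbb P^1_{\mathbb Z}$. This gives a coordinate $u$ on $Y$, unique up to $\mathrm{PGL}_2(\mathbb Z)$.

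Each $P_d$ is now cut out by a primitive integral binary form $H_d$, unique up to sign. We write $H_d(u)=H_d(u,1)$ and put
$$R(d,d')=|\operatorname{Res}(H_d,H_{d'})|,\qquad \langle P_d,P_{d'}\rangle=\log R(d,d').$$
The pairing is extended bilinearly. If $P_{d'}=(a:b)$ with $a,b$ coprime, then $R(d,d')=|H_d(a,b)|$.

We identify a divisor with its closure in $\mathcal Y$, and use the rational intersection numbers of this normal surface. For an edge $\varepsilon$ of $T_p$, let $\lambda_\varepsilon$ be the thickness of the node. Let $E_\varepsilon$ be the sum of the components that $\varepsilon$ separates from the root, and put $n_\varepsilon(A)=A\cdot E_\varepsilon$.

**Lemma 1.** *For CM-divisors $A,A'$ with disjoint supports on $Y$,*
$$\langle A,A'\rangle=\sum_\ell(A\cdot A')_\ell\log\ell+\sum_{p\mid D}\log p\sum_{\varepsilon\in T_p}\lambda_\varepsilon\, n_\varepsilon(A)\,n_\varepsilon(A').$$

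*Proof.* The valuations of a resultant are intersection numbers on $\mathbb P^1_{\mathbb Z}$. The divisor $E_\varepsilon$ has intersection $1/\lambda_\varepsilon$ with the end of $\varepsilon$ nearer the root, $-1/\lambda_\varepsilon$ with the other end, and $0$ with all other components. Hence $A+\sum\lambda_\varepsilon n_\varepsilon(A)E_\varepsilon$ is orthogonal to every contracted component, so it is the pull-back of the image of $A$ in $\mathbb P^1_{\mathbb Z}$. Now apply the projection formula. ∎

### 2.3. Twists and signs

For $p\mid M$, let $f_p$ be the product of the $H_d$ over the branch discriminants with $p\mid m_d$. It cuts out the branch divisor of the double cover $X/\{w_m:p\nmid m\}\to Y$, so it has even degree. By Kummer theory, $\mathbb Q(X)$ is generated over $\mathbb Q(u)$ by functions $y_p$ with
$$y_p^2=c_pf_p(u),\qquad c_p\in\mathbb Z\text{ squarefree},$$
on which $W$ acts as in Theorem 1.

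**Lemma 2.** *We have $c_p=\pm1$.*

*Proof.* Take a component of the fibre of $\mathcal X$ at $\ell$ that dominates $\mathbb P^1_{\mathbb F_\ell}$. Along it, $\ell$ has valuation $1$ because the fibre is reduced, and $f_p(u)$ has valuation $0$ because it is primitive. So $\operatorname{ord}_\ell c_p$ is even. ∎

**Lemma 3.** *Suppose that $P_d$ contains a real point $P$. Then $B\cong(-d,m)$ for some positive $m\mid M$. Moreover, $c_pf_p(P)<0$ for every $p\mid M$ with $p\nmid d$.*

*Proof.* Complex conjugation on $X(\mathbb C)=\mathcal O^\times\backslash(\mathbb C\setminus\mathbb R)$ is induced by $z\mapsto\bar z$ (Shimura; see [Og]). Let $z$ lie over $P$. It is fixed by some $v$ with $v^2=-d$ and $\omega=(d+v)/2\in\mathcal O$.

Since $P$ is real, $\bar z=\mu z$ for some $\mu\in\mathcal O$ that has norm $-m$ and induces $w_m$. The element $\mu$ normalizes $\mathbb Q(v)$ and does not lie in it. Thus $\mu v=-v\mu$ and $\mu^2=m$, which proves the first claim.

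The order $\mathbb Z[\omega]+\mathbb Z[\omega]\mu\subset\mathcal O$ has reduced discriminant $dm$, so $M\mid dm$. If $p\nmid d$, then $p\mid m$, and conjugation changes the sign of $y_p(z)$. Finally $f_p(P)\ne0$, since the discriminants of the zeros of $f_p$ are divisible by $p$. At $u=\infty$, use the other affine chart. ∎

## 3. Computation of resultants

### 3.1. The product formula

Let $-d'$ be a fundamental discriminant and $m$ a positive integer. If $(-d',-Mm)$ and $B$ differ at exactly one finite prime $\ell$, put
$$F(m)=\ell^{\,2^\tau\nu\prod_{p}(1+\operatorname{ord}_pm)},\qquad
\nu=\begin{cases}1+\operatorname{ord}_\ell m,&\ell\nmid d',\\ \operatorname{ord}_\ell m,&\ell\mid d'.\end{cases}$$
Here $p$ runs over the primes split in $K_{d'}$, and $\tau$ is the number of primes that divide $\gcd(m,d')$ but not $M$. Otherwise put $F(m)=1$.

**Proposition 4.** *Suppose that $P_d$ and $P_{d'}$ are nonzero, that $-d'$ is fundamental, and that $K_d\ne K_{d'}$. Then*
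$$\langle Z_d,Z_{d'}\rangle=\frac14\sum_{\substack{j\in\mathbb Z,\ j^2<dd'\\ j^2\equiv dd'\ (4M)}}\log F\Big(\frac{dd'-j^2}{4M}\Big)+\sum_{p\mid D}\log p\sum_{\varepsilon\in T_p}\lambda_\varepsilon\, n_\varepsilon(Z_d)\,n_\varepsilon(Z_{d'}).$$
*If $N>1$ divides the conductor of $-d$ and splits in neither field, this is asserted only modulo $\mathbb Q\log N$.*

By induction on the conductor, the formula determines $R(d,d')$.

*Proof.* By Lemma 1, it suffices to compute $(Z_d\cdot Z_{d'})_\ell$. The fields differ, so the divisors meet only at supersingular points.

For $v\in B'$ with $v^2=-d$, put $\omega=(d+v)/2$. Let $Z(v)\subset\mathcal M$ be the closure of the characteristic-zero points at which $\omega$ is an endomorphism. Because of the weights $1/e_d$, the pull-back of $Z_d$ to $\mathcal M\times\{\mathcal R\}$ is the sum of the $Z(v)$ over the pairs $\pm v$ with $\omega\in\mathcal R$. Define $v',\omega'$ in the same way for $d'$.

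Intersection numbers on a quotient by a finite group are those of the pull-backs divided by the order of the group. Also, $G$ acts freely on the pairs $(v,v')$. Hence
$$(Z_d\cdot Z_{d'})_\ell=\frac14\sum_{(v,v',\mathcal R)\bmod G}Z(v)\cdot Z(v').$$

Write $vv'+v'v=2j$ and $n=(dd'-j^2)/4$. In a nonzero term, $\omega$ and $\omega'$ lie in a common order. This holds exactly when $j$ is an integer congruent to $dd'$ modulo $2$. Then $S=\mathbb Z[\omega,\omega']$ has reduced discriminant $n$ and spans the algebra $(-d',-n)$. By Skolem–Noether, the pairs with a given $j$ form one $G$-orbit if this algebra is $B'$, and there are none otherwise. Therefore
$$(Z_d\cdot Z_{d'})_\ell=\frac14\sum_{j:\ (-d',-n)\cong B'}\iota\prod_{p\ne\ell}\rho_p.$$
Here $\iota=Z(v)\cdot Z(v')$, and $\rho_p$ counts the conjugates of $\mathcal O_p$ that contain $S_p$.

*The numbers $\rho_p$.* Put $k=\operatorname{ord}_pn$. If $p\mid D$, then $k\ge1$ and $\rho_p=1$. Otherwise we count vertices of the Bruhat–Tits tree, or edges if $p=N$. The order $S_p$ contains the maximal order $\mathfrak o=\mathbb Z_p[\omega']$ of $K_{d'}\otimes\mathbb Q_p$.

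- If $p$ splits, then $S_p$ is an Eichler order of level $p^k$. It lies in $k+1$ vertices and $k$ edges.
- If $p$ is inert, then $p\ne N$. The order $\mathfrak o$ lies in just one vertex, so $\rho_p=1$.
- If $p$ ramifies, then $\mathfrak o$ lies in two adjacent vertices. We have $S_p=\mathfrak o+\pi^k\mathcal R_0$ for one of them, $\mathcal R_0$, and $k=1$ gives their intersection. So $S_p$ lies in two vertices and one edge if $k\geq1$, and in one vertex and no edge if $k=0$.

From now on put $k=\operatorname{ord}_\ell n$.

*The number $\iota$ for $\ell\nmid M$.* The orders containing $\mathfrak o=\mathbb Z_\ell[\omega']$ are the $\mathfrak o+\pi^{i-1}\Lambda$. Such an order has reduced discriminant $\ell^{2i-1}$ if $\ell\nmid d'$, and $\ell^i$ if $\ell\mid d'$. If it equals $S_\ell$, Theorem B gives length $i$ on each of the two discs. Thus $\iota=k+1$ in the first case and $\iota=2k$ in the second.

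*The number $\iota$ for $\ell=N$.* As $B'$ is ramified at $\ell$, neither field is split at $\ell$. Outside the excluded case, both orders are therefore maximal and ramified at $\ell$. The curve $Z(v)$ parametrizes the isogeny $\pi$ on the divisor of Theorem B. So $t$ and $t'$ are uniformizers on $Z(v)$, and likewise on $Z(v')$.

Let $g(t)$ be the Eisenstein quadratic that defines the divisor of Theorem B for $\omega$. By the previous case, $g(t)$ has valuation $k$ on $Z(v')$. On the regular surface $\mathcal M$, the initial form of $\ell$ is a nonzero multiple of $tt'$. Hence the initial form of $g(t)$ is $t(t+bt')$ with $b\ne0$. The divisor of $g(t)$ is thus the sum of $Z(v)$ and a regular branch tangent to $t=0$. That branch meets $Z(v')$ transversally, so $\iota=k-1$.

*The number $\iota$ for $\ell\mid D$.* We may assume $S_\ell\subset M_2(\mathbb Z_\ell)$. The fixed points of $\omega$ and $\omega'$ are the roots of primitive binary quadratic forms $g$ and $g'$, with discriminants $-d$ and $-d'$ and resultant $-n$. If $k=0$, they do not meet. If $k\ge1$, the forms share a root modulo $\ell$.

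If this root is not rational, both fields are unramified at $\ell$. The curves then meet where $\mathcal M$ agrees with $\mathbb P^1$, and $\iota=k$.

If it is rational, both fields are ramified, and we may take $g(z),g'(z)$ Eisenstein. Both curves pass through the node $zz'=\ell$. There $Z(v)$ has equation $g(z)/z$, and $z$ is a uniformizer on $Z(v')$. So $\iota=k-1$.

In all cases a term vanishes unless $n=Mm$ with $m$ an integer. Then $\iota\prod\rho_p=\operatorname{ord}_\ell F(m)$. ∎

### 3.2. The trees

Take $\ell=p\mid D$ in Theorem A. The vertices of $T_p$ are the conjugacy classes of Eichler orders $\mathcal R$ of level $N$ in $B'$. Two distinct classes are joined when they contain $p$-neighbours. The thickness $\lambda_\varepsilon$ is the order of the stabilizer of the edge in $G$ (compare [Ku1, §3]).

A curve $Z(v)$ has degree $2$. It meets one component of $\mathcal M$ if $p\nmid d$. If $p\mid d$, it meets two adjacent components once each. Hence the component $C_{\mathcal R}$ of $\mathcal Y$ satisfies
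$$P_d\cdot C_{\mathcal R}=\frac{e_d\,r_{\mathcal R}(d)}{|\operatorname{Aut}\mathcal R|}\times\begin{cases}1,&p\nmid d,\\ 1/2,&p\mid d.\end{cases}\tag{1}$$
Here $r_{\mathcal R}(d)$ counts the primitive vectors of norm $d$ in the trace-zero part of $\mathbb Z+2\mathcal R$.

These numbers are computed through the classical correspondence between orders and ternary forms ([Vo, Ch. 22], [Bi]). Write $[a,b,c;rst]$ for
$$Q=aX^2+bY^2+cZ^2+rYZ+sXZ+tXY.$$
The classes $\mathcal R$ correspond to the positive forms that are anisotropic at $D/p$ and satisfy $4abc+rst-ar^2-bs^2-ct^2=M/p$. (For our curves $D/p$ is prime.) Under this correspondence:

- $\operatorname{Aut}\mathcal R=\mathrm{SO}(Q,\mathbb Z)$;
- the neighbours of $\mathcal R$ are the $p+1$ Kneser neighbours of $Q$;
- the lattice in (1) has as Gram matrix the adjugate of the Hessian of $Q$.

Appendix B lists the forms, the thicknesses and the numbers (1). Since $T_p$ is connected, each entry can be checked by taking the neighbours of its listed forms.

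## 4. Equations of hyperelliptic Shimura curves

**Theorem C** (Ogg [Og, Theorems 7 and 8]). *For $D>1$, the curve $X_0^D(N)$ is hyperelliptic exactly when $(D,N)$ is $(15,4)$ or a pair in Appendix A. In each case the hyperelliptic involution lies in $W$.*

In particular, $Y$ has genus $0$.

### 4.1. Method

We now prove Theorem 1 for the 42 pairs in Appendix A, with the roots chosen in Appendix B. The curve $X_0^{15}(4)$ is treated in Example 8. One elementary lemma is needed.

**Lemma 5.** *Let $H,\tilde H$ be integral binary forms of equal degree. Let $\Pi,T$ be coprime primitive forms such that $\Pi\mid H-\tilde H$ and $|\operatorname{Res}(T,H)|=|\operatorname{Res}(T,\tilde H)|=R>0$. Then $T\Pi\mid H-\tilde H$ in each of the following cases.*

1. *$T$ is linear and $\operatorname{Res}(T,\Pi)\nmid2R$.*
2. *$T$ is a definite quadratic form and $\operatorname{lcm}(R_0,\operatorname{Res}(T,\Pi))>4R$. Here $R_0$ is the part of $R$ supported at primes that do not split in the splitting field of $T$.*

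*Proof.* By Gauss's lemma, $\operatorname{Res}(T,\Pi)$ divides $\Delta=\operatorname{Res}(T,H-\tilde H)$. In case (1), $\Delta$ is $0$ or $\pm2R$. In case (2), $\operatorname{Res}(T,\cdot)$ is a fixed constant times the norm of the value at a root of $T$. The triangle inequality gives $|\Delta|\le4R$, and the ultrametric inequality at the non-split primes gives $R_0\mid\Delta$. In both cases $\Delta=0$. ∎

*Proof of Theorem 1.* Let $\tilde H_d$ denote the form printed in Appendix A. We show that $H_d=\pm\tilde H_d$. The degrees agree by Section 2.1. Every resultant below is evaluated by Proposition 4.

**Step 1: rational points.** The first two points of each row have resultant $1$, so an element of $\mathrm{PGL}_2(\mathbb Z)$ moves them to $\infty$ and $0$. Their resultants with another rational point $(a:b)$ give $|a|$ and $|b|$. For the third point, the sign is fixed by using $u\mapsto-u$. For each later point, it is determined by the resultant with one more earlier point.

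This gives the printed coordinates, up to $\mathrm{PGL}_2(\mathbb Z)$. When a point has the same CM-field as an earlier one, use the first three earlier points with fundamental discriminants and other fields. Three resultants always determine a rational point.

The excluded case of Proposition 4 occurs once, for $P_{12}$ when $(D,N)=(15,2)$. There $R(12,7)=R(12,15)=1$ leaves $u=\infty$ or $u=1/2$. These give $R(12,40)=4$ and $6$ respectively. The odd part of this resultant is $1$, so $u=\infty$.

**Step 2: absolute values.** For each form of degree at least $2$, Proposition 4 gives $|H_d|$ at the first few points of the row. The results are the absolute values of the numbers after the arrow, which are the values of $\tilde H_d$.

**Step 3: signs.** We show that, after possibly replacing $H_d$ by $-H_d$, the values themselves agree.

(a) For a starred form, no algebra $(-d,m)$ with $m\mid M$ is isomorphic to $B$. By Lemma 3, $H_d$ is definite, so its values have one sign.

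(b) For the five forms below, fix the sign at the first point shown. Then apply Lemma 5(1) at the other points in turn, with $\Pi$ the product of the linear forms already used.

| $(D,N)$ | form | points | absolute values of $\operatorname{Res}(T,\Pi)$ | $2R$ |
|---|---|---|---|---|
| (87,1) | $H_{87}$ | 3; 12, 48, 43 | 4, 4, 45 | 54, 6, 18 |
| (93,1) | $H_{31}$ | 7; 163, 19, 51 | 3, 4, 4 | 242, 2, 18 |
| (119,1) | $H_{119}$ | 51; 163, 91, 11, 595, 28 | 3, 4, 4, 6, 945 | 242, 14, 2, 34, 686 |
| (159,1) | $H_{159}$ | 3; 12, 795, 51, 67, 267 | 4, 5, 12, 297, 84 | 6, 954, 18, 162, 54 |
| (39,2) | $H_{39}$ | 24; 52, 312 | 4, 288 | 18, 54 |

(c) Any remaining form $H_d$ is the only unknown factor of the $f_p$ that it divides. Lemma 3 then gives its relative sign at two points whenever some $p\mid m_d$ divides neither discriminant. The signs obtained are the printed ones, because the printed forms satisfy $f_p(P_{d'})>0$ whenever $p\nmid d'$.

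This links all the points, except $595$ for $H_{476}$ and $795$ for $H_{636}$. For these, Lemma 5(1) applies, with $\Pi$ formed from the other five points, because $6\nmid238$ and $88\nmid25758$.

A form of degree $n$ is determined by its values at $n+1$ points. So $H_d=\tilde H_d$ for all forms but three.

**Step 4: the forms $H_{584}$, $H_{776}$ and $H_{824}$.** These have degrees $8,10,10$ and agree with the printed forms at $7,7,9$ rational points. Apply Lemma 5(2) with the auxiliary forms marked †, which were determined in Step 3(a). At each stage, $\Pi$ is the product of all forms already used.

| form | $T$ | $R$ | $R_0$ | a divisor of $\operatorname{Res}(T,\Pi)$ |
|---|---|---|---|---|
| $H_{584}$ | $H_{132}=u^2+1$ | $2^6\,11^2$ | $R$ | $5$ |
| $H_{776}$ | $H_{51}=u^2+3$ | $2^{16}\,17^2$ | $R$ | $7$ |
| $H_{776}$ | $H_{123}=3u^2+6u+7$ | $2^{28}\,41^2$ | $R$ | $7$ |
| $H_{824}$ | $H_{267}=u^2+u+1$ | $61^2\,89^2$ | $89^2$ | $3^3\,7^3\,31$ |

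Each difference $H_d-\tilde H_d$ is now divisible by a form of larger degree, so it vanishes.

**Step 5: conclusion.** For every $p\mid M$, the row contains a point $P_{d'}$ with $p\nmid d'$, and $f_p$ is positive there. Lemmas 2 and 3 give $c_p=-1$. This proves the equations in Theorem 1.

The last column of Appendix A expresses $u$ in the coordinate $x$ or $s$ of [GY]. Under this substitution each $-f_p$ becomes, up to a square, a product of right-hand sides of the equations in [GY]. Both function fields have degree $|W|$ over $\mathbb Q(u)$, so they are equal. Together with Example 8 and Theorem C, this proves the theorem. ∎

### 4.2. Examples

**Example 6.** Let $X=X_0^{26}(1)$. Both trees are single vertices, and $4M=104$. The branch discriminants are $8$, $52$ and $104$. Among the pairs used in Step 1, only three have a nonempty sum in Proposition 4:

| pair | $j$ | $m$ | $F(m)$ | $R$ |
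|---|---|---|---|---|
| (24,20) | ±8 | 4 | 4 | 2 |
| (52,8) | 0 | 4 | 4 | 4 |
| (52,20) | 0 | 10 | 25 | 5 |

So $P_8,P_{11},P_{20},P_{24},P_{52}$ lie at $u=\infty,0,1,-1,-1/4$.

For $d=104$ and $d'=8,11,20,24$, only $j=0$ occurs, with $F(d')=2^3,11^2,2^4,2^6$. Raising these to the power $e_de_{d'}/4$ gives $|H_{104}|=8,11,4,8$. By Lemma 3, $H_{52}H_{104}$ has the same sign at all four points. Hence the values are $8,11,4,-8$, and
$$H_{104}=8u^3-13u^2-2u+11.$$
With $x=y_{13}/y_2$ and $y=4y_2$, we get $x^2=4u+1$ and $y^2=-2x^6+19x^4-24x^2-169$.

**Example 7.** Let $X=X_0^{206}(1)$, which has genus $9$ and the largest tree. For the resultants of $H_{824}$ with $H_d$, the integers $m$ in Proposition 4 are the positive numbers $d-206i^2$. The two sums contribute the following factors to $R(d,824)$.

| $d$ | 8 | 4 | 19 | 52 | 232 | 163 | 36 | 100 | 72 | 267 |
|---|---|---|---|---|---|---|---|---|---|---|
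| first sum | 8 | 16 | 19 | 13 | $13^2\,29$ | 163 | 4 | 4 | 8 | $61^2\,89^2$ |
| tree | 1 | $2^8$ | $2^{12}$ | $2^6$ | $2^3$ | $2^{10}$ | $2^{18}$ | $2^{22}$ | $2^{22}$ | 1 |

For instance, the path from the root to $P_{100}$ has edges of thickness $2,1,1$. Beyond these edges lie $6,6,4$ points of $P_{824}$, so the exponent is $12+6+4=22$.

**Example 8.** Let $X=X_0^{15}(4)$. Guo and Yang quote a covering computed by Tu [Tu] from ramification data. We derive what is needed from the row $(15,2)$ by an argument of the same kind.

Put $Y_k=X_0^{15}(k)/\langle w_3,w_5\rangle$ and $4u+1=(r+2)^2/r$. Then $r$ is a coordinate on $Y_2$, and $X_0^{15}(2)$ is obtained by adjoining
$$\sqrt r\qquad\text{and}\qquad\sqrt{-(r+3)(3r+4)(r^2-r+4)}.\tag{2}$$
The curve $Y_2$ has six elliptic points, all of order $2$. They are $r=0,\infty$ for $d=12$, the roots of $r^2-r+4$ for $d=15$, and $r=-3,-4/3$ for $d=60$. The elliptic points of $Y_1$ are $P_3$, of order $6$, and $P_{12},P_{15},P_{60}$, of order $2$.

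The cubic map $Y_2\to Y_1$ is therefore totally ramified over $P_3$, at a point with $d=12$. Replacing $r$ by $4/r$ if necessary, we may take this point to be $r=0$. The fibre over $P_{12}$ then consists of $\infty$ and a double point. The fibre over $P_{15}$ consists of the roots of $r^2-r+4$ and some $r_0\in\{-3,-4/3\}$.

Thus $\phi=(r-r_0)(r^2-r+4)/r^3$ is a coordinate on $Y_1$, and $\phi-1$ has a double zero. This forces $r_0=-4/3$, so that
$$3(\phi-1)=\rho(1+4\rho)^2,\qquad\rho=1/r.$$

At the prime $2$, the level group $\Gamma_0(4)$ is conjugate to $\Gamma(2)$. Hence $X$ is the Galois closure of $X_0^{15}(2)\to X_0^{15}(1)$. The other two roots of the cubic in $\rho$ satisfy a quadratic of discriminant $-256(r+3)/r^2$. So $X$ is obtained by adjoining $\sqrt{-(r+3)}$.

Write this root as $(3x-1)/(x+1)$. Then $r=-4(3x^2+1)/(x+1)^2$. Up to squares, the radicands in (2) become
$$-3x^2-1\qquad\text{and}\qquad-(4x^2-x+1)(4x^2+x+1)(5x^2+3),$$
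as claimed.

The involutions $w_3=(x,y,-z)$ and $w_5=(x,-y,-z)$ are inherited from level $2$. The involution $w_4$ is a deck transformation over $X_0^{15}(1)$ that moves $r$, and we may choose the sign of $\sqrt{-(r+3)}$ so that it sends $x$ to $-x$. It fixes the function $\sqrt{3(\phi-1)}=\pm x(1-x^2)/z^3$ on $X_0^{15}(1)$. It has no fixed point, since that curve has no elliptic point of order $2$. Hence $w_4=(-x,y,-z)$.

**Remark 9.** Theorem 1 and Example 8 also recover the involutions printed beside the equations in [GY], with the following corrections.

- For $(95,1)$, $w_5=(-1/x,\ y/x^8)$.
- For $(6,11)$, the labels $w_2$ and $w_3$ should be exchanged.
- For $(10,13)$, $w_5=(-x,-y,z)$.
- For $(14,5)$, the second coordinate of $w_{35}$ is $+25y/(2x-1)^4$.
- For $(15,4)$, $w_4=(-x,y,-z)$.
- For $(39,2)$, $w_2=\big(-\tfrac{2x+2}{x+2},-\tfrac{16y}{(x+2)^8}\big)$, $w_6=(2/x,\ 16y/x^8)$ and $w_{39}=(x,-y)$.

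## Appendix A. Tables of CM-points and branch polynomials

An entry $d{:}a$ means $u(P_d)=a$. Forms are given by their coefficients, highest power of $u$ first. A branch point at $\infty$ has the form $(0,1)$, that is $H_d(u)=1$, and this form is omitted.

The numbers after an arrow are the values at the first points of the row, in order. They are taken at $(1,0)$ for $\infty$, and otherwise at coprime $(a,b)$ with $b>0$. A star refers to Step 3(a). A dagger marks an auxiliary form, whose $d$ is not a branch discriminant.

| $D,N$ | rational points | forms and values | substitution |
|---|---|---|---|
| 26,1 | 8:∞, 11:0, 20:1, 24:−1, 52:−1/4 | $H_{52}$=(4,1); $H_{104}$=(8,−13,−2,11) → 8, 11, 4, −8 | $x^2=4u+1$ |
| 35,1 | 7:∞, 8:0, 15:1, 43:−2, 35:2, 28:1/4 | $H_{28}$=(−4,1); $H_{35}$=(−1,2); $H_{140}$=(−7,18,−20,4) → −7, 4, −5, 172 | $x^2=1-4u$ |
| 38,1 | 4:∞, 11:0, 24:1, 19:1/4 | $H_{19}$=(−4,1); $H_{152}$=(−64,107,−62,11) → −64, 11, −8, 76 | $x^2=1-4u$ |
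| 39,1 | 7:∞, 19:0, 15:1 | $H_{39}^*$=(1,−1,1) → 1, 1, 1; $H_{52}^*$=(1,0,4) → 1, 4, 5; $H_{156}^*$=(7,−23,19) → 7, 19, 3 | $u=x-1/x$ |
| 51,1 | 7:∞, 3:0, 24:3, 187:9/5, 51:1, 12:4 | $H_3$=(1,0); $H_{12}$=(1,−4); $H_{51}$=(1,−1); $H_{204}$=(7,−73,241,−243) → 7, −243, 12, −612 | $x^2=1-4/u$ |
| 55,1 | 3:−3/2, 88:−2, 15:1 | $H_{20}^*$=(1,0,4) → 25, 8, 5; $H_{55}^*$=(3,1,1) → 25, 11, 5; $H_{220}^*$=(1,−1,3) → 27, 9, 3 | $u=x-1/x$ |
| 57,1 | 4:∞, 7:0, 24:1, 43:−1, 19:1/3 | $H_{19}$=(3,−1); $H_{76}$=(3,1,1,−1) → 3, −1, 4, −4; $H_{228}^*$=(16,−20,7) → 16, 7, 3 | $s=2u-1$ |
| 58,1 | 8:∞, 19:0, 11:1, 3:−1, 232:19/8 | $H_{232}$=(−8,19); $H_{116}$=(−4,9,−2,1) → −4, 1, 4, 16 | $x^2=8u-19$ |
| 62,1 | 4:∞, 8:0, 19:1, 20:−1, 40:−1/2 | $H_8$=(1,0); $H_{248}$=(64,99,90,43,8) → 64, 8, 304, 20, 10 | $x^2=u$ |
| 69,1 | 3:∞, 4:0, 24:1, 115:−1, 12:1/4 | $H_{12}$=(−4,1); $H_{276}$=(243,74,−105,−12,16) → 243, 16, 216, 92, 2187 | $x^2=1-4u$ |
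| 74,1 | 8:∞, 19:0, 20:1, 24:−1, 43:2, 52:3, 148:−1/4 | $H_{148}$=(4,1); $H_{296}$=(8,−37,40,−14,48,19) → 8, 19, 64, −128, 43, 64 | $x^2=4u+1$ |
| 82,1 | 19:∞, 11:0, 24:1, 3:1/2, 27:−1 | $H_{164}^*$=(4,4,1,−2,1) → 4, 1, 8, 16, 4; $H_{328}^*$=(19,−18,11) → 19, 11, 12 | $s=u$ |
| 86,1 | 4:∞, 11:0, 24:1, 40:−1, 67:−2, 43:1/4 | $H_{43}$=(−4,1); $H_{344}$=(−64,−165,16,154,−80,11) → −64, 11, −128, 128, 67, 172 | $x^2=1-4u$ |
| 87,1 | 3:∞, 19:0, 15:1, 43:−2, 12:1/4, 48:1/2 | $H_{12}$=(−4,1); $H_{87}$=(−1,−1,−2,1) → −1, 1, −3, 9, 27, −3; $H_{348}$=(−243,313,−134,19) → −243, 19, −45, 3483 | $x^2=1-4u$ |
| 93,1 | 4:∞, 7:0, 19:1, 51:−1, 163:−3 | $H_{31}$=(3,−4,1,−1) → 3, −1, −1, −9, −121; $H_{124}$=(3,−8,5,−1) → 3, −1, −1, −17; $H_{372}^*$=(16,−4,7) → 16, 7, 19 | $s=2u-1$ |
| 94,1 | 8:∞, 4:0, 24:2, 3:4, 27:1 | $H_4$=(1,0); $H_{376}$=(8,−69,234,−381,256) → 8, 256, 6, 108, 48 | $x^2=u$ |
| 95,1 | 7:∞, 43:0, 35:1, 115:−1, 235:−4 | $H_{20}^*$=(1,0,4) → 1, 4, 5; $H_{95}^*$=(1,1,3,−1,1) → 1, 1, 5, 5, 245; $H_{380}^*$=(7,19,49,57,43) → 7, 43, 175, 23, 1175 | $u=x-1/x$ |
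| 111,1 | 19:∞, 43:0, 15:−1, 24:2, 51:1/2 | $H_{148}^*$=(1,0,4) → 1, 4, 5; $H_{111}^*$=(1,0,4,−3,1) → 1, 1, 9, 27, 9; $H_{444}^*$=(19,−44,60,−77,43) → 19, 43, 243, 81, 243 | $u=x-1/x$ |
| 119,1 | 7:∞, 11:0, 51:−1, 91:−2, 163:2, 595:1, 28:−1/4 | $H_{28}$=(4,1); $H_{119}$=(1,2,3,6,4,1) → 1, 1, 1, −7, 121, 17, 343; $H_{476}$=(7,−34,9,74,52,11) → 7, 11, −17, −637, 163, 119 | $x^2=4u+1$ |
| 134,1 | 4:∞, 19:0, 24:1, 40:−1, 88:3, 163:−2, 148:1/2, 67:1/4 | $H_{67}$=(−4,1); $H_{536}$=(−64,459,−1234,1981,−2780,1381,−274,19) → −64, 19, −512, 8192, −8192, 137083, −3626, 268 | $u=-x/(x-1)^2$ |
| 146,1 | 11:∞, 43:0, 20:1, 40:−1, 88:2, 52:3, 232:5 | $H_{292}^*$=(1,0,4) → 1, 4, 5; $H_{132}^{*\dagger}$=(1,0,1) → 1, 1, 2; $H_{584}^*$=(11,−82,309,−788,1413,−1858,1803,−1240,688) → 11, 688, 256, 8192, 44, 4096, $2^9\,43^2$ | $u=x-1/x$ |
| 159,1 | 3:∞, 19:0, 51:1/3, 67:2/9, 267:1, 795:−1, 12:1/4 | $H_{12}$=(−4,1); $H_{159}$=(−81,153,−157,71,−14,1) → −81, 1, −9, 81, −27, 477, 3; $H_{636}$=(−2187,4831,−4019,1545,−278,19) → −2187, 19, −51, 603, −89, 12879 | $x^2=1-4u$ |
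| 194,1 | 19:∞, 67:0, 20:1, 40:−1, 52:−3, 148:−1/3, 232:5 | $H_{388}^*$=(1,0,4) → 1, 4, 5; $H_{51}^{*\dagger}$=(1,0,3) → 1, 3, 4; $H_{123}^{*\dagger}$=(3,6,7) → 3, 7, 16; $H_{776}^*$=(19,92,476,1420,3874,7644,13068,15668,15283,6920,1072) → 19, 1072, $2^{16}$, $2^{11}$, $2^{20}$, $2^{20}$, $2^{21}\,19^2$ | $u=x-1/x$ |
| 206,1 | 8:∞, 4:0, 19:1, 52:−1, 232:−2, 163:4, 36:−3, 100:5, 72:−1/3 | $H_4$=(1,0); $H_{267}^{*\dagger}$=(1,1,1) → 1, 1, 3; $H_{824}^*$=(8,−13,−42,−331,−220,733,6646,19883,28840,18224,4096) → 8, 4096, 77824, 832, 39208, 166912, $2^{20}$, $2^{24}$, $2^{25}$ | $x^2=u$ |
| 6,11 | 24:∞, 19:0, 40:1, 88:−1/8, 132:−1/4 | $H_{88}$=(8,1); $H_{132}$=(4,1); $H_{264}$=(3,−14,19) → 3, 19, 8 | $u=\frac{x-x^3}{(x^2+2x-1)^2}$ |
| 6,17 | 51:∞, 4:0, 19:1, 408:−16/3 | $H_4$=(1,0); $H_{408}$=(3,16); $H_{136}$=(17,−10,9) → 17, 9, 16 | $x^2=u$ |
| 6,19 | 19:∞, 3:0, 40:1, 228:−4 | $H_3$=(1,0); $H_{228}$=(1,4); $H_{456}$=(19,−134,243) → 19, 243, 128 | $u=(x-1/x)^2$ |
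| 6,29 | 4:∞, 24:0, 51:1, 52:−1, 232:−8/9 | $H_{24}$=(1,0); $H_{232}$=(9,8); $H_{696}$=(64,−5,−14,3) → 64, 3, 48, −52 | $9u=(x-2/x)^2$ |
| 6,31 | 3:∞, 24:0, 43:1, 52:4, 372:3/4 | $H_{24}$=(1,0); $H_{372}$=(4,−3); $H_{744}$=(243,−1016,1328,−512) → 243, −512, 43, 4096 | $16u=(x+3/x)^2$ |
| 6,37 | 4:∞, 3:0, 67:1, 40:−2, 148:−16/9 | $H_3$=(1,0); $H_{148}$=(9,16); $H_{888}$=(64,299,466,243) → 64, 243, 1072, −5 | $9u=4(x-1/x)^2$ |
| 10,11 | 8:∞, 40:0, 35:1, 52:−1, 88:8 | $H_{40}$=(1,0); $H_{88}$=(1,−8); $H_{440}$=(8,−61,−22,−5) → 8, −5, −80, −52 | $u=(x+2/x)^2$ |
| 10,13 | 40:∞, 3:0, 35:1, 52:−1/4, 520:−27/8 | $H_{52}$=(4,1); $H_{520}$=(8,27); $H_{260}$=(5,−16,16) → 5, 16, 5 | $x^2=4u+1$ |
| 10,19 | 40:∞, 8:0, 3:1, 52:−4, 760:32/5 | $H_8$=(1,0); $H_{760}$=(−5,32); $H_{152}$=(−8,57,−40,16) → −8, 16, 25, 1600 | $x^2=u$ |
| 10,23 | 20:∞, 40:0, 43:1, 120:2, 88:4, 67:1/4, 115:5/4 | $H_{40}$=(1,0); $H_{115}$=(−4,5); $H_{920}$=(−80,552,−1445,1864,−1360,512) → −80, 512, 43, −40, −8192, $2^{12}\,67$ | $u=\big(\frac{x^2+x-1}{x^2+1}\big)^2$ |
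| 14,3 | 8:∞, 11:0, 35:−2, 84:−1/4, 168:−11/8 | $H_{84}$=(4,1); $H_{168}$=(8,11); $H_{56}$=(1,6,1) → 1, 1, −7 | $x^{-2}=4u+1$ |
| 14,5 | 4:∞, 35:0, 11:1, 280:5/16 | $H_{35}$=(1,0); $H_{280}$=(16,−5); $H_{56}$=(1,22,−7) → 1, −7, 16 | $4u=\big(\frac{x^2-x-1}{x^2+1}\big)^2$ |
| 15,2 | 7:0, 15:1, 40:−1/4, 120:7/4, 60:−1/3, 12:∞ | $H_{15}$=(−1,1); $H_{40}$=(4,1); $H_{60}$=(3,1); $H_{120}$=(−4,7) | $4u+1=(x+2/x)^2$ |
| 21,2 | 4:∞, 7:0, 15:1/3, 84:1/4, 168:7/16, 28:4/9 | $H_7$=(1,0); $H_{28}$=(9,−4); $H_{84}$=(−4,1); $H_{168}$=(−16,7) | $x^2=16u-7$ |
| 22,3 | 3:∞, 11:0, 20:1, 132:−1/4 | $H_{11}$=(1,0); $H_{132}$=(4,1); $H_{264}$=(27,26,11) → 27, 11, 64 | $16u=(x-1/x)^2$ |
| 22,5 | 11:∞, 4:0, 115:1, 20:−4 | $H_4$=(1,0); $H_{20}$=(1,4); $H_{440}$=(11,146,659,1024) → 11, 1024, 1840, 20 | $u=(x-1/x)^2$ |
| 26,3 | 8:∞, 24:0, 11:1, 20:−1, 312:−3/8 | $H_{24}$=(1,0); $H_{312}$=(8,3); $H_{104}$=(1,−2,9,8) → 1, 8, 16, −4 | $x^2=u$ |
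| 39,2 | 24:∞, 7:0, 15:−1, 52:−1/4, 312:7/8 | $H_{52}$=(4,1); $H_{312}$=(−8,7); $H_{39}$=(−3,1,1) → −3, 1, −3, 9, −27; $H_{156}$=(1,1,1) → 1, 1, 1 | $8u-7=9\big(\frac{x^2+4x+2}{x^2-2}\big)^2$ |

## Appendix B. Tables of trees

The symbol –λ– is an edge of thickness λ. Semicolons separate branches leaving the root. Parentheses enclose branches leaving the preceding vertex.

After each vertex other than the root, braces list those $d$ of Appendix A for which the number (1) is nonzero. The number is written as ×n when it is not $1$. Thus $n_\varepsilon(P_d)$ is the sum of the entries for $d$ beyond $\varepsilon$.

| $D,N$ | $p$ | root | branches |
|---|---|---|---|
| 38,1 | 2 | [1,2,3;111] | –2– [1,1,5;100] {4, 19, 152} |
| 51,1 | 3 | [1,2,3;211] | –2– [1,1,6;111] {3, 24×½, 187, 204} |
| 55,1 | 5 | [1,1,3;100] | –2– [1,1,4;111] {3, 15×½, 20, 55} |
| 57,1 | 3 | [1,2,3;111] | –1– [1,1,5;100] {4, 19, 76} |
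| 58,1 | 2 | [1,2,4;110] | –1– [1,3,3;201] {11, 116} –2– [1,1,10;111] {3, 116} |
| 62,1 | 2 | [1,2,4;100] | –2– [1,1,8;100] {4, 40×½, 248}; –2– [1,2,5;211] {19, 20×½, 248×2} |
| 69,1 | 3 | [1,1,6;100] | –2– [1,2,3;100] {12, 24×½, 276×3}; –2– [1,1,8;111] {3, 276} |
| 74,1 | 2 | [1,2,5;110] | –1– [2,2,3;201] {20, 24, 52, 296×4} |
| 82,1 | 2 | [1,3,4;111] | –1– [1,3,4;210] {19, 164} –2– [1,1,14;111] {3, 164}; –2– [1,2,6;101] {24×½, 27, 164, 328×2} |
| 86,1 | 2 | [1,3,4;101] | –2– [1,1,11;100] {4, 43, 344}; –1– [2,2,3;101] {24, 40, 344×4} |
| 87,1 | 3 | [1,2,4;110] | –2– [1,1,10;111] {3, 348}; –2– [1,3,3;201] {12, 15×½, 43, 87, 348×2} |
| 93,1 | 3 | [1,2,5;211] | –1– [1,1,8;100] {4, 31, 124}; –1– [1,2,4;100] {31×2, 51, 372×2} |
| 94,1 | 2 | [1,2,6;100] | –2– [1,2,7;111] {27, 376×2}; –2– [1,3,4;100] {24×½} (–2– [1,1,12;100] {4, 376}; –2– [1,1,16;111] {3}) |
| 95,1 | 5 | [1,2,3;111] | –2– [1,1,5;100] {20, 35×½, 95, 235×½, 380×2} |
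| 111,1 | 3 | [1,2,5;110] | –1– [2,2,3;201] {15, 24, 51, 111×2, 444×4} |
| 119,1 | 7 | [1,2,3;211] | –2– [1,1,6;111] {28, 91×½, 119, 476×2} |
| 134,1 | 2 | [1,4,5;310] | –2– [1,1,17;100] {4, 67, 148×½, 536}; –1– [2,3,3;110] {24, 536×2} –1– [2,2,5;201] {40, 88, 536×4} |
| 146,1 | 2 | [1,3,7;201] | –2– [1,2,11;211] {43, 88×½, 292, 584×2}; –1– [2,3,4;212] {20, 132, 232, 584×2} –1– [2,2,5;101] {40, 52, 584×4} |
| 159,1 | 3 | [1,3,5;210] | –1– [2,3,3;221] {159×2, 636×4, 795}; –2– [1,2,7;110] {51×½, 67, 159×2} –2– [1,1,18;111] {3, 636} |
| 194,1 | 2 | [1,5,6;411] | –2– [1,2,14;101] {67, 388, 776×2}; –1– [2,3,5;301] {40, 51×2, 776×2} –1– [2,3,5;012] {20, 123×2, 776×2} –1– [2,2,7;201] {52, 148, 232, 776×4} |
| 206,1 | 2 | [1,2,13;100] | –2– [1,4,7;300] {232×½} (–2– [1,1,26;100] {4, 824}; –2– [1,2,15;111] {163, 824×2}); –2– [1,5,6;311] {19, 52×½} –1– [2,3,5;021] {36, 824×2} –1– [2,2,7;101] {72, 100, 824×4} |
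| 6,17 | 2 | [1,1,13;100] | –2– [1,4,4;301] {19, 136×2} |
| 6,17 | 3 | [1,2,5;210] | –2– [1,1,9;110] {4, 136} |
| 6,19 | 2 | [1,3,5;010] | –4– [1,1,19;001] {3, 228×½}; –2– [2,2,4;111] {40, 456×2} |
| 6,19 | 3 | [1,2,5;010] | –2– [1,1,13;111] {3, 456} |
| 6,29 | 2 | [1,4,6;300] | –2– [1,1,22;100] {4, 696}; –2– [1,2,13;211] {51, 52×½, 696×2} |
| 6,29 | 3 | [2,3,3;120] | –2– [1,1,15;110] {4, 232} |
| 6,31 | 2 | [1,3,8;010] | –4– [1,1,31;001] {3, 372×½}; –2– [2,3,4;010] {24, 744} –2– [2,2,7;221] {52, 744×2} |
| 6,31 | 3 | [1,3,6;201] | –2– [1,1,21;111] {3, 744} |
| 6,37 | 2 | [1,4,7;100] | –2– [1,1,28;100] {4, 888}; –2– [1,2,16;101] {67, 888×2}; –2– [1,3,10;300] {40×½, 148×½} –4– [1,1,37;001] {3, 148×½} |
| 6,37 | 3 | [1,3,7;111] | –2– [1,1,25;111] {3, 888}; –2– [1,1,19;110] {4, 148} |
| 10,11 | 2 | [1,2,7;100] | –2– [1,2,8;101] {35, 52×½, 440×2} |
| 10,13 | 2 | [2,3,3;111] | –1– [1,3,6;210] {260} –2– [1,1,22;111] {3, 260} |
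| 10,13 | 5 | [1,1,9;111] | –2– [1,1,7;110] {35×½, 52, 260, 520} |
| 10,19 | 2 | [1,3,8;100] | –2– [1,1,32;111] {3}; –2– [1,2,12;100] {8, 52×½, 760} –2– [1,4,7;311] {52×½, 152×2} |
| 10,19 | 5 | [1,2,5;010] | –1– [1,1,13;111] {3, 52, 152×2} |
| 10,23 | 2 | [1,5,6;010] | –4– [1,5,7;500] {20×½, 115} –2– [1,2,17;211] {67, 920×2}; –2– [2,3,5;001] {40, 120×½, 920} –2– [2,2,9;231] {88, 920×2} |
| 14,5 | 2 | [1,1,9;100] | –2– [1,3,4;311] {11, 56×2} |
| 21,2 | 3 | [1,2,2;001] | –2– [1,1,4;110] {4, 15×½, 28} |
| 22,3 | 2 | [1,3,3;001] | –4– [1,1,11;001] {3, 132×½}; –2– [2,2,3;221] {20, 264×2} |
| 22,5 | 2 | [1,3,5;001] | –2– [2,2,5;231] {115, 440×2}; –4– [1,4,4;300] {20×½} –2– [1,1,14;100] {4, 440} |
| 26,3 | 2 | [1,2,5;100] | –2– [1,3,4;211] {11, 20×½, 104×2} |
| 39,2 | 3 | [1,2,4;111] | –2– [1,2,4;210] {15×½, 39, 52, 312} |

Every other tree is a single vertex. Its form depends only on $(D/p,N)$:

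| $(D/p,N)$ | forms, in the same order |
|---|---|
| (2,1), (3,1), (5,1), (7,1), (13,1) | [1,1,1;111], [1,1,1;001], [1,1,2;111], [1,1,2;100], [1,2,2;101] |
| (2,3), (2,5), (2,11), (2,23) | [1,1,2;001], [1,1,3;110], [1,2,3;010], [1,3,5;311] |
| (3,2), (3,11), (5,2), (7,3) | [1,1,2;110], [1,2,5;111], [1,2,2;211], [1,2,3;110] |
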